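\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On fixed points and cycles of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis, Fulman and Guralnick showed that in a primitive action of a large
symmetric or alternating group almost every element is a derangement, unless
the action is on $k$-sets with $k$ bounded. We give a short proof. The
intransitive and imprimitive stabilizers are both handled by one application
of the Cauchy--Schwarz inequality to a count of cycles. We also give an
elementary proof that the proportion of $S_n$ covered by primitive subgroups
not containing $A_n$ is $O(n^{-1+\alpha})$ for every $\alpha>0$. The earlier
proofs of this bound, and of the weaker bound $O(n^{-2/3+\alpha})$, use the
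classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Montmort found in 1708 that about $1/e$ of the permutations of
$[n]=\{1,\ldots,n\}$ are derangements, that is, have no fixed point. Three
centuries later Diaconis, Fulman and Guralnick \cite{DFG} determined what
happens in all the other primitive actions of $S_n$ and $A_n$. Their main
theorem \cite[Theorem 3.3]{DFG} says that the proportion of derangements tends
to $1$ exactly when the rank tends to infinity, and that this fails only for
the actions on $k$-sets with $k$ bounded.

Their proof rests on two theorems of {\L}uczak and Pyber \cite{LP}: few
permutations fix a $k$-set when $k\le n/2$ is large, and few lie in a
transitive subgroup other than $A_n$ or $S_n$. Short arguments are now known
for $k$-sets (Ford \cite{Fo}) and, if a weak rate is acceptable, for primitive
subgroups (Dixon \cite{Di}, Unger \cite{Un}). Imprimitive subgroups have taken
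more work. The treatments in \cite{LP}, \cite{EFK} and \cite{BK} divide the
number of blocks into several ranges, with a different argument in each.

The proof given here needs no such division. A random element of $S_n$ has
about $\log k$ cycles of length at most $k$, while a random element of
$S_k\times S_{n-k}$ has twice as many. A random element of a wreath product
also has too many cycles, unless it permutes the blocks in a single cycle.
Conjugation preserves cycle counts, so the conjugates of these subgroups cover
little of $S_n$.

Section \ref{cycles} turns this observation into an inequality. Section
\ref{derange} applies it and proves the main theorem (Theorem \ref{main}).
Apart from standard counting formulas, these two sections quote only Jordan's
theorem on prime cycles and Mertens' estimate for $\sum 1/p$. Section
\ref{ksets} completes the list of limit laws by treating fixed $k$. Section
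\ref{prim} proves the quantitative result on primitive subgroups
\cite[Theorem 7.6]{DFG}, in the stronger form due to Eberhard, Ford and
Koukoulopoulos \cite{EFK}, without the classification of finite simple groups.
It is not needed for the main theorem. Section \ref{related} discusses earlier
work and the origin of each ingredient.

We begin with the role of the rank. Let a finite group $G$ act transitively on
$\Omega$, and let $F(w)$ count the fixed points of a uniformly chosen $w\in G$.
The rank $\rho$ is the number of orbits of $G$ on $\Omega\times\Omega$. Orbit
counting gives $E(F)=1$ and $E(F^2)=\rho$. Since $E(F)^2\le P(F>0)E(F^2)$, we
obtain the following bound, which is in \cite{GIS}.

\begin{prop} \label{rank}
In a transitive action of rank $\rho$, $P(F=0)\le 1-1/\rho$.
\end{prop}

\section{Two Lemmas on Cycles} \label{cycles}

Unless otherwise stated, $w$ is uniform in $S_n$ and implied constants are
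absolute. Let $N_j(w)$ be the number of $j$-cycles of $w$. Write
$c_k=N_1+\cdots+N_k$, and $c$ for the total number of cycles. For
$I\subseteq[n]$ put
\[ N_I=\sum_{\ell\in I}N_\ell, \qquad \mu(I)=\sum_{\ell\in I}\frac1\ell, \]
so that $\log k\le\mu([k])\le1+\log k$.

Cauchy's formula for the size of a conjugacy class says that, for any symmetric
function $\phi$ of the cycle lengths,
\begin{equation} \label{cauchy}
E(\phi)=\sum_{r\ge0}\frac1{r!}\sum_{\ell_1+\cdots+\ell_r=n}
\frac{\phi(\ell_1,\ldots,\ell_r)}{\ell_1\cdots\ell_r}.
\end{equation}
We also use the familiar moment formula
\begin{equation} \label{moments}
E\prod_j\binom{N_j}{m_j}=\prod_j\frac1{j^{m_j}m_j!}
\qquad\text{if } v=\sum_j jm_j\le n.
\end{equation}
Indeed, there are $n!/\big((n-v)!\prod_j j^{m_j}m_j!\big)$ families of disjoint
cycles with $m_j$ of length $j$, and each occurs in $w$ with probability
$(n-v)!/n!$. If $v\le n-2$ the same count applies in $A_n$. If $v>n$ the
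expectation is $0$.

The first lemma is standard. We take $0^0=1$.

\begin{lemma} \label{mean}
For $I\subseteq[n]$ and $0\le t\le2$,
\[ E(t^{N_I})\le 2e\cdot e^{(t-1)\mu(I)}. \]
In particular $P(N_I=0)=O(e^{-\mu(I)})$, and $E(t^{c_k})=O(k^{t-1})$ for
$1\le k\le n$.
\end{lemma}

\begin{proof}
Let $t_\ell=t$ for $\ell\in I$ and $t_\ell=1$ otherwise. Let $f_m$ be the mean
of $t^{N_I}$ over $S_m$, with $f_0=1$. The length of the cycle of $w$ through
$1$ is uniform on $[n]$. Conditioning on it, and then using \eqref{cauchy},
\[ nf_n=\sum_{\ell=1}^n t_\ell f_{n-\ell}\le2\sum_{m<n}f_m
\le2\exp\Big(\sum_{\ell=1}^n\frac{t_\ell}{\ell}\Big)
\le 2en\cdot e^{(t-1)\mu(I)}. \qedhere \]
\end{proof}

The second lemma passes from a subgroup to the union of its conjugates.

\begin{lemma} \label{cover}
Let $X$ be a union of conjugacy classes of a subgroup $H\le S_n$, and let $X^*$
be the set of elements of $S_n$ conjugate to an element of $X$. Then for
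$1\le k\le n$,
\[ P(w\in X^*)^2\le O(k^{1/3})\cdot\frac1{|H|}\sum_{h\in X}(3/4)^{c_k(h)}. \]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[ P(w\in X^*)^2\le E\big((4/3)^{c_k}\big)\cdot
\frac1{n!}\sum_{g\in X^*}(3/4)^{c_k(g)}. \]
The first factor is $O(k^{1/3})$ by Lemma \ref{mean}. For the second, $X^*$ is
covered by $n!/|H|$ conjugates of $X$, one for each coset of $H$, and $c_k$ is
a class function.
\end{proof}

\section{Derangements in Primitive Actions} \label{derange}

A subgroup of $S_n$ is intransitive, imprimitive or primitive. We take these in
turn and then deduce the main theorem.

\begin{prop} \label{intrans}
For $1\le k\le n/2$, the probability that $w$ fixes some $k$-set is
$O(k^{-1/12})$.
\end{prop}

\begin{proof}
Take $X=H=S_k\times S_{n-k}$. Both factors have degree at least $k$, so by
Lemma \ref{mean} the mean of $(3/4)^{c_k}$ over $H$ is
$O(k^{-1/4}\cdot k^{-1/4})$. By Lemma \ref{cover}, the square of the
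probability is $O(k^{1/3-1/2})$.
\end{proof}

\begin{prop} \label{imprim}
Let $n=ab$ with $a,b\ge2$. The probability that $w$ preserves some partition of
$[n]$ into $b$ blocks of size $a$ is $O(n^{-1/192})$.
\end{prop}

\begin{proof}
Such a $w$ is conjugate to an element $h$ of $H=S_a\wr S_b$. Let $\pi\in S_b$
be the permutation of the blocks induced by $h$. If $\pi$ is a $b$-cycle, then
$b$ divides every cycle length of $w$. The set $I$ of non-multiples of $b$ in
$[n]$ has $\mu(I)\ge\frac12\log n$, so this has probability $O(n^{-1/2})$ by
Lemma \ref{mean}. It remains to treat $X=\{h\in H: c(\pi)\ge2\}$.

Choose $h$ uniformly in $H$ and condition on $\pi$, which is uniform in $S_b$.
For each cycle of $\pi$, of length $d$ say, restrict $h^d$ to one block in that
cycle. These restrictions are independent uniform elements of $S_a$, and their
cycles correspond bijectively to the cycles of $h$. So the conditional mean of
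$(3/4)^{c(h)}$ is $x^{c(\pi)}$, where $x$ is the mean of $(3/4)^c$ over $S_a$.
The identity $\sum_{g\in S_a}t^{c(g)}=t(t+1)\cdots(t+a-1)$ gives
\[ x=\prod_{j=1}^a\Big(1-\frac1{4j}\Big). \]
Thus $x\le a^{-1/4}$, and $x\le y:=\frac34\cdot\frac78=\frac{21}{32}$ because
$a\ge2$. For $j\ge2$ we have $x^j\le(x/y)^2y^j$. Hence, by Lemma \ref{mean} in
$S_b$,
\[ \frac1{|H|}\sum_{h\in X}(3/4)^{c(h)}\le(x/y)^2E\big(y^{c(\pi)}\big)
=O(a^{-1/2}b^{-11/32})=O(n^{-11/32}). \]
Lemma \ref{cover} with $k=n$ now gives
$P(w\in X^*)^2=O(n^{1/3-11/32})=O(n^{-1/96})$.
\end{proof}

For primitive subgroups we follow \cite{Di} and \cite{Un}. Jordan's theorem
\cite[Theorem 3.3E]{DM} states that a primitive subgroup of $S_n$ containing a
$p$-cycle, with $p\le n-3$ prime, contains $A_n$. Mertens' estimate
\cite[Theorem 427]{HW} gives $\sum_{p\le z}1/p=\log\log z+O(1)$.

\begin{prop} \label{soft}
The probability that $w$ lies in a primitive subgroup not containing $A_n$
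tends to $0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $I$ be the set of primes $p$ with $\log^2n<p\le n-3$. Then
$\mu(I)\to\infty$, so $P(N_I=0)\to0$ by Lemma \ref{mean}. By \eqref{moments},
the expected number of pairs of distinct cycles of lengths $p$ and $jp$, with
$p\in I$ and $j\ge1$, is at most
$\sum_{p\in I}\sum_{j\le n}1/(jp^2)=O(1/\log n)$. So with probability tending
to $1$, $w$ has a cycle whose length $p\in I$ divides the length of no other
cycle. A power of $w$ is then a $p$-cycle, and Jordan's theorem applies.
\end{proof}

We come to the main theorem. Isomorphic $G$-sets are identified.

\begin{theorem}[{\cite[Theorem 3.3]{DFG}}] \label{main}
Suppose that $n_i\to\infty$, that $G_i$ is $S_{n_i}$ or $A_{n_i}$, and that
$\Omega_i$ is a primitive $G_i$-set with $|\Omega_i|\ge3$. Write $d_i$ for the
proportion of derangements in this action and $\rho_i$ for its rank. These
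conditions are equivalent:
\begin{enumerate}
\item $d_i\to1$;
\item for each fixed $k$, only finitely many $\Omega_i$ are the set of $k$-sets
of $[n_i]$;
\item $\rho_i\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{rank} shows that (1) implies (3). For $n\ge2k+2$, the orbit of
an ordered pair of $k$-sets under $S_n$ or $A_n$ is determined by the size of
their intersection, so the rank on $k$-sets is $k+1$. Thus (3) implies (2).

Assume (2), and let $H_i$ be the stabilizer of a point of $\Omega_i$. It is
maximal in $G_i$ and has index at least $3$, so it does not contain $A_{n_i}$.
An element with a fixed point is conjugate to an element of $H_i$. Therefore
$1-d_i$ is at most twice the proportion of $S_{n_i}$ covered by the conjugates
of $H_i$. Along the indices for which $H_i$ is transitive on $[n_i]$, this
tends to $0$ by Propositions \ref{imprim} and \ref{soft}. For the other
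indices, $H_i$ fixes a $k_i$-set with $1\le k_i\le n_i/2$. By maximality it is
the full stabilizer of that set in $G_i$, so $\Omega_i$ is the set of
$k_i$-sets. By (2), $k_i\to\infty$ along these indices, and Proposition
\ref{intrans} gives (1).
\end{proof}

{\it Remarks.}
\begin{enumerate}
\item The two extreme cases illustrate Proposition \ref{imprim}. For perfect
matchings ($a=2$), a typical element of $H$ has about $\frac32\log n$ cycles.
For $b=2$, an element fixing both blocks has about $2\log n$ cycles, but one
exchanging them has only about $\log n$. This is why $b$-cycles are set aside.
\item Both theorems of {\L}uczak and Pyber have been reproved along the way.
The first is Proposition \ref{intrans}, with $1/12$ in place of $1/100$. For
the second, sum Proposition \ref{imprim} over the $n^{o(1)}$ divisors of $n$
and add Proposition \ref{soft}.
\end{enumerate}

\section{Fixed Points on $k$-Sets} \label{ksets}

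Theorem \ref{main} leaves only the $k$-sets, with $k$ fixed, as a source of
nontrivial limit laws. For completeness we derive these laws, by the same
argument as in \cite{DFG}.

\begin{theorem}[{\cite[Theorem 4.1]{DFG}}] \label{limit}
Fix $k\ge1$, let $w$ be uniform in $S_n$ or in $A_n$, and let $F_k(w)$ be the
number of $k$-sets fixed by $w$. Then
\[ F_k=\sum_{m_1+2m_2+\cdots+km_k=k}\ \prod_{j=1}^k\binom{N_j}{m_j}. \]
As $n\to\infty$, $F_k$ converges in distribution to the same polynomial in
independent Poisson variables $Z_1,\ldots,Z_k$ with $E(Z_j)=1/j$. It has mean
$1$ and variance $k$ once $n\ge2k$ (for $A_n$, once $n\ge2k+2$).
\end{theorem}

\begin{proof}
A set is fixed exactly when it is a union of cycles, which gives the formula.
By \eqref{moments}, each joint binomial moment of $(N_1,\ldots,N_k)$ equals
that of $(Z_1,\ldots,Z_k)$ for large $n$. The method of moments gives joint
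convergence in distribution, and hence the convergence of $F_k$. In the stated
range the action is transitive of rank $k+1$, so $E(F_k)=1$ and $E(F_k^2)=k+1$.
\end{proof}

{\it Example.} For $k=2$ the limit is $\binom{Z_1}2+Z_2$. It vanishes when
$Z_1\le1$ and $Z_2=0$, which has probability $2e^{-3/2}$.

\section{Primitive Subgroups} \label{prim}

This section sharpens Proposition \ref{soft} to $O(n^{-1+\alpha})$. The idea is
that, for an element of a primitive group not containing $A_n$, the cycle
lengths which are nearly coprime to the rest must all be of about the same
size. The only result we quote is that a primitive group containing a
transposition or a $3$-cycle contains $A_n$ \cite[Theorem 3.3A]{DM}.

The first lemma consists of two classical arguments. Part (a) is Bochert's
commutator argument, and part (b) uses the connectivity of orbital graphs.

\begin{lemma} \label{subdeg}
Let $H\le S_n$ be primitive and not contain $A_n$. Let $s$ be the least size of
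an orbit of a point stabilizer $H_x$ on $[n]\setminus\{x\}$, and let
$1\ne g\in H$.
\begin{enumerate}
\item[(a)] $g$ moves more than $s/10$ points.
\item[(b)] If $g$ has a fixed point, then it has a nontrivial cycle of length
at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, $s$ does not depend on $x$.

(a) We may assume that the support $\Delta$ of $g$ has the least possible size
$m$. Then $m\ge4$. Fix $x\in\Delta$ and choose $u$ uniformly in $H_x$. The
element $g'=ugu^{-1}$ has support $\Delta'=u\Delta$, which contains $x$. Put
$D=\Delta\cap\Delta'$. For $z\ne x$, the point $u^{-1}z$ is uniform on an orbit
of size at least $s$ which avoids $x$. So
\[ P(z\in\Delta')\le\frac{m-1}s, \qquad\text{and hence}\qquad
E(|D|-1)\le\frac{(m-1)^2}s. \]

Suppose that $gx\notin\Delta'$. Then $g$ does not preserve $\Delta'$, so the
commutator $gg'g^{-1}g'^{-1}$ is not the identity. It fixes every point $z$
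outside $D\cup gD\cup g'D$. (If, say, $z\notin\Delta'$, then also
$g^{-1}z\notin\Delta'$, so $g^{-1}g'^{-1}z=g^{-1}z=g'^{-1}g^{-1}z$. The case
$z\notin\Delta$ is symmetric.) By minimality $3|D|\ge m$, and as $m\ge4$ this
gives $|D|-1\ge(m-1)/9$. Markov's inequality now yields
\[ 1\le P(gx\in\Delta')+P\Big(|D|-1\ge\frac{m-1}9\Big)\le\frac{10(m-1)}s. \]

(b) Choose $y\ne x$ in an $H_x$-orbit of size $s$. The directed graph with arcs
$(hx,hy)$, $h\in H$, is $H$-invariant and has out-degree $s$. Let $R(z)$
consist of $z$ and all points reachable from it. These sets have a common size,
at least $2$. If $z'\in R(z)$ then $R(z')\subseteq R(z)$, so $R(z')=R(z)$. They
therefore form an invariant partition, and primitivity gives $R(z)=[n]$. It
follows that some arc leads from a point $z$ fixed by $g$ to a point $z'$ moved
by $g$. The whole $g$-cycle of $z'$ consists of out-neighbors of $z$.
\end{proof}

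Put $L=\log n$ and $Q=e^{\sqrt L}$. For positive integers $s$ and $M$, let
$B(s,M)$ be the set of $\ell\in[n]$ such that
\[ \ell\le Q^2, \qquad\text{or}\qquad s/10<\ell\le sQ^2,
\qquad\text{or}\qquad \gcd(\ell,M)>Q. \]
The next lemma shows that this set is small.

\begin{lemma} \label{thin}
For large $n$, $\mu(B(s,M))\le L^{2/3}$ for all $s$ and all $M\le n^{3L}$.
\end{lemma}

\begin{proof}
The two intervals contribute $O(\log Q)=O(\sqrt L)$. The third condition
contributes at most
\[ \sum_{\ell\le n}\frac{\log\gcd(\ell,M)}{\ell\log Q}
\le\frac1{\sqrt L}\sum_{p\mid M}\sum_{j\ge1}
\sum_{\substack{\ell\le n\\ p^j\mid\ell}}\frac{\log p}\ell
\le\frac{1+L}{\sqrt L}\sum_{p\mid M}\frac{\log p}{p-1}. \]
At most $\log_2M\le5L^2$ primes $p$ divide $M$, and $(\log z)/(z-1)$ decreases
for $z>1$. So the last sum is at most
$\sum_{j\le5L^2}\log(j+1)/j=O(\log^2L)$. Altogether
$\mu(B(s,M))=O(\sqrt L\log^2L)$.
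\end{proof}

\begin{theorem} \label{primbound}
For every $\alpha>0$, the probability that $w$ lies in a primitive subgroup of
$S_n$ not containing $A_n$ is $O_\alpha(n^{-1+\alpha})$.
\end{theorem}

\begin{proof}
Choose $0<\epsilon<1$ with $\epsilon+\epsilon\log(1/\epsilon)\le\alpha$, and
let $n$ be large in terms of $\epsilon$. By Markov's inequality and Lemma
\ref{mean},
\begin{align*}
P(c\le\epsilon L)&\le\epsilon^{-\epsilon L}E(\epsilon^c)=O(n^{-1+\alpha}),\\
P(c>3L)&\le2^{-3L}E(2^c)=O(n^{-1}).
\end{align*}
So it is enough to consider permutations with $r$ cycles, where
$\epsilon L<r\le3L$. In particular $r\ge2$.

Suppose that such a permutation $w$ lies in a primitive group $H$ not
containing $A_n$, and let $s\le n$ be as in Lemma \ref{subdeg}. List the cycle
lengths in any order as $\ell_1,\ldots,\ell_r$. Put $M_i=\prod_{j\ne i}\ell_j$
and $q_i=\gcd(\ell_i,M_i)$. If $\ell_i\ne q_i$, then $w^{M_i}$ moves exactly
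$\ell_i<n$ points, in cycles of length $\ell_i/q_i$. Lemma \ref{subdeg}
therefore shows that for each $i$,
\[ \ell_i=q_i \qquad\text{or}\qquad s/10<\ell_i\le sq_i. \]
It follows that for each $i$,
\begin{equation} \label{either}
\ell_i\in B(s,\ell_1\cdots\ell_{i-1}) \qquad\text{or}\qquad
\ell_i\in B(s,\ell_{i+1}\cdots\ell_r).
\end{equation}
Indeed, if $q_i\le Q^2$ then $\ell_i$ lies in one of the two intervals defining
$B$. If $q_i>Q^2$, then the greatest common divisor of $\ell_i$ with one of the
two products exceeds $Q$.

After reversing the list if necessary, the first alternative of \eqref{either}
holds for all $i$ in some set $J\subseteq[r]$ with $|J|\ge r/2$. Fix $s$ and
$J$, and sum $1/(\ell_1\cdots\ell_r)$ over all lists in $[n]^r$ with this
property, first over $\ell_r$, then over $\ell_{r-1}$, and so on. By Lemma
\ref{thin}, each index in $J$ contributes a factor at most $L^{2/3}$. Each
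other index contributes at most $2L$. So the sum is at most $(2L^{5/6})^r$.

There are $2$ choices of direction, at most $n$ of $s$, and at most $2^r$ of
$J$. By \eqref{cauchy}, the probability that $w$ has $r$ cycles and lies in
some such $H$ is at most
\[ 2n\,\frac{(4L^{5/6})^r}{r!}\le2n\Big(\frac{4e}{\epsilon L^{1/6}}\Big)^r
\le2n\,e^{-3r/\epsilon}\le\frac2{n^2}. \]
Here we used $r!\ge(r/e)^r$, $r>\epsilon L$, and that $n$ is large. Summing
over $r\le3L$ finishes the proof.
\end{proof}

{\it Remark.} Theorem \ref{primbound} can replace Proposition \ref{soft} in the
proof of Theorem \ref{main}. That proof then needs neither Jordan's theorem on
$p$-cycles nor Mertens' estimate.

\section{Related Results} \label{related}

\subsection{Fixed sets}
Lemma \ref{mean} is the permutation analog of a standard bound for means of
multiplicative functions. For $t=0$ the proof above is essentially that of
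\cite[Theorem 1]{Un}, which refines a bound of Manstavi\v{c}ius. More general
estimates are in \cite{Fo}. The idea behind Proposition \ref{intrans} comes
from Erd\H{o}s's work on the multiplication table \cite{Er}, where a product of
two integers is seen to have too many prime factors.

The exponent $1/12=0.0833\ldots$ is slightly below the true one,
$\delta=1-(1+\log\log2)/\log2=0.0860\ldots$. After work of Pemantle, Peres and
Rivin \cite{PPR}, Eberhard, Ford and Green \cite{EFG} showed that the
probability has order $k^{-\delta}(1+\log k)^{-3/2}$. Ford \cite{Fo} gives a
short proof of the bound $O(k^{-\delta})$. Green and Sawhney \cite{GS} have
found an asymptotic formula, as $k\to\infty$, for the limit of the probability
as $n\to\infty$.

\subsection{Imprimitive subgroups}
The order of magnitude of the probability in Proposition \ref{imprim} is
determined for all $a$ and $b$ in \cite{EFK}. That proof uses estimates for
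several disjoint fixed sets when there are few blocks, and a result of
\cite{DFG} when the blocks are small. Our exponent is far from sharp; the gain
is that one short computation covers every $a$ and $b$. The description of
cycles in a wreath product used there is the one underlying P\'olya's cycle
index formula. Versions of the {\L}uczak--Pyber theorem for other measures
appear in \cite{BKK} and \cite{Bu}.

\subsection{Primitive subgroups}
Bovey's work \cite{Bov} gives Theorem \ref{primbound} with exponent
$-1/2+\alpha$. This was improved to $-2/3+\alpha$ in \cite{DFG} and to
$-1+\alpha$ in \cite{EFK}. Both improvements combine Bovey's theorem on powers
of a random permutation, estimates for imprimitive groups, and the list of
primitive groups of small minimal degree (see \cite{GM}), which depends on the
classification of finite simple groups. Section \ref{prim} uses none of these.

No novelty is claimed for Lemma \ref{subdeg}. The proof of part (a) is
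Bochert's proof for doubly transitive groups \cite{Boc}, as presented in
\cite{Sc}, with $s$ in place of $n-1$; see also \cite{HP} on minimal degrees of
primitive groups. The connectivity in part (b) is D.~G.~Higman's criterion for
primitivity. The point is that the two parts together confine the cycle lengths
without any knowledge of the value of $s$.

The exponent $-1$ cannot be improved, since for prime $n$ every $n$-cycle
generates a primitive group. The bound $O(1/n)$ is conjectured in \cite{DFG};
the argument here does not reach it.

\begin{thebibliography}{99}

\bibitem{BKK} L. Bary-Soroker, D. Koukoulopoulos and G. Kozma, Irreducibility
of random polynomials: general measures, {\it Invent. Math.} {\bf 233} (2023),
1041--1120.

\bibitem{BK} L. Bary-Soroker and G. Kozma, Irreducible polynomials of bounded
height, {\it Duke Math. J.} {\bf 169} (2020), 579--598.

\bibitem{Boc} A. Bochert, Ueber die Classe der transitiven
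Substitutionengruppen, {\it Math. Ann.} {\bf 40} (1892), 176--193.

\bibitem{Bov} J. D. Bovey, The probability that some power of a permutation has
small degree, {\it Bull. London Math. Soc.} {\bf 12} (1980), 47--51.

\bibitem{Bu} C. Burnette, Invariant subsets and invariable generation of Ewens
random permutations and cyclations, arXiv:2611.41875 (2026).

\bibitem{DFG} P. Diaconis, J. Fulman and R. Guralnick, On fixed points of
permutations, {\it J. Algebraic Combin.} {\bf 28} (2008), 189--218. Theorem
numbers refer to arXiv:0708.2643.

\bibitem{Di} J. D. Dixon, The probability of generating the symmetric group,
{\it Math. Z.} {\bf 110} (1969), 199--205.

\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation groups}, Springer,
New York, 1996.

\bibitem{EFG} S. Eberhard, K. Ford and B. Green, Permutations fixing a $k$-set,
{\it Int. Math. Res. Not.} (2016), 6713--6731.

\bibitem{EFK} S. Eberhard, K. Ford and D. Koukoulopoulos, Permutations
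contained in transitive subgroups, {\it Discrete Anal.} (2016), Paper No. 12.

\bibitem{Er} P. Erd\H{o}s, An asymptotic inequality in the theory of numbers,
{\it Vestnik Leningrad. Univ.} {\bf 15} (1960), 41--49.

\bibitem{Fo} K. Ford, Cycle type of random permutations: a toolkit,
{\it Discrete Anal.} (2022), Paper No. 9.

\bibitem{GS} B. Green and M. Sawhney, The proportion of permutations fixing a
$k$-set, arXiv:2604.28116 (2026).

\bibitem{GIS} R. Guralnick, I. M. Isaacs and P. Spiga, On a relation between
the rank and the proportion of derangements in finite transitive permutation
groups, {\it J. Combin. Theory Ser. A} {\bf 136} (2015), 198--200.

\bibitem{GM} R. Guralnick and K. Magaard, On the minimal degree of a primitive
permutation group, {\it J. Algebra} {\bf 207} (1998), 127--145.

\bibitem{HW} G. H. Hardy and E. M. Wright, {\it An introduction to the theory
of numbers}, 5th ed., Oxford University Press, 1979.

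\bibitem{HP} M. Herzog and C. E. Praeger, Minimal degree of primitive
permutation groups, in {\it Combinatorial mathematics IV}, Lecture Notes in
Math. 560, Springer, Berlin, 1976, 116--122.

\bibitem{LP} T. {\L}uczak and L. Pyber, On random generation of the symmetric
group, {\it Combin. Probab. Comput.} {\bf 2} (1993), 505--512.

\bibitem{PPR} R. Pemantle, Y. Peres and I. Rivin, Four random permutations
conjugated by an adversary generate $S_n$ with high probability, {\it Random
Structures Algorithms} {\bf 49} (2016), 409--428.

\bibitem{Sc} B. Schomburg, Bochert's results on the minimal degree of multiply
transitive permutation groups, arXiv:2209.12049 (2022).

\bibitem{Un} W. R. Unger, Almost all permutations power to a prime length
cycle, arXiv:1905.08936 (2019).

\end{thebibliography}

\end{document}
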